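\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\eqdet}{eqdet}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\title[Totally equimodular cones beyond full row rank]{Totally equimodular cones: Hilbert triangulations beyond full row rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Chervet, Grappe, and Vall\'ee and of Choi and Vall\'ee, every simplicial cone generated by a totally equimodular matrix has a regular unimodular Hilbert triangulation. Such a cone is also described by a totally equimodular system of inequalities, so there are two ways to drop the full row rank hypothesis. We show that they behave differently.

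For a totally equimodular $0,\!\pm1$ matrix $A$ with any number of rows, we construct a regular unimodular Hilbert triangulation of the pointed cone $\{x:Ax\geq0\}$, provided that no te-interlace of size three meets a circuit of rows. This covers all simplicial cones, all totally equimodular $0,\!1$ matrices, and all bidirected graphs. In contrast, the cone generated by a totally equimodular matrix may have no unimodular Hilbert triangulation, regular or not. This already happens for incidence matrices of graphs, whose cones nevertheless always have a unimodular Hilbert cover.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Totally equimodular matrices and their cones}

A matrix of full row rank is \emph{equimodular} if its nonzero maximal minors agree up to sign. A matrix is \emph{totally equimodular} if all its linearly independent sets of rows are equimodular. These are exactly the matrices $A$ for which every polyhedron $\{x:Ax\leq b\}$ is box-totally dual integral~\cite{CGR}. They include the totally unimodular matrices and the edge-vertex incidence matrices of all graphs~\cite{CGLPW}.

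For a pointed rational cone, a regular unimodular Hilbert triangulation is in particular a unimodular Hilbert cover. Such a cover yields the \emph{integer Carath\'eodory property}: each integer point is a nonnegative integer combination of at most as many Hilbert basis elements as the dimension. Unimodular Hilbert triangulations may fail to exist from dimension four on~\cite{BG}. We refer to~\cite{HPPS} for classes in which they do exist.

Chervet, Grappe, and Vall\'ee~\cite{CGV} decomposed the totally equimodular matrices of full row rank. They deduced the following theorem under the assumption that certain blocks have at most six rows, and Choi and Vall\'ee~\cite{CV} proved that this assumption always holds.

\begin{theorem}[{\cite[Theorem~4.4]{CGV} and \cite[Corollary~1.3]{CV}}]\label{thm:simplicial}
Every simplicial cone generated by the rows of a totally equimodular matrix has a regular unimodular Hilbert triangulation.
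\end{theorem}

To a totally equimodular matrix $A$ correspond two cones: the cone $\{x:Ax\geq0\}$ \emph{described} by $A$, and the cone $\cone(A)$ \emph{generated} by its rows. Invertible matrices give the same class of cones in both ways, because taking the inverse transpose preserves total equimodularity~\cite{CGV}. Theorem~\ref{thm:simplicial} is thus a statement about both. The decomposition of~\cite{CGV}, and its polar version by Grappe and Vall\'ee~\cite{GV}, need linearly independent rows. In this paper, the rows may be dependent.

\subsection{Cones described by totally equimodular matrices}

These are the cones of feasible directions of the box-totally dual integral polyhedra mentioned above. When the rows are roots of type $A$ or $B$, they are the order cones of posets or of signed posets. Triangulations of these special cases are studied in~\cite{FR,Csar,BH}.

\medskip\noindent\textbf{Contributions.}
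In a totally equimodular $0,\!\pm1$ matrix, a \emph{te-interlace of size three} is a set of three linearly independent rows with the same support. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A\in\{0,\pm1\}^{m\times n}$ be a totally equimodular matrix of rank $n$. Suppose that no row belonging to a te-interlace of size three is a linear combination of the other rows. Then $\{x:Ax\geq0\}$ has a regular unimodular Hilbert triangulation.
\end{theorem}

For $m=n$ the hypothesis always holds, and the statement is equivalent to Theorem~\ref{thm:simplicial}. For $m>n$, the hypothesis holds in particular when $A$ has no te-interlace of size three. In that case the triangulation is an explicit pulling triangulation, and our proof does not use Theorem~\ref{thm:simplicial}. Here are two classes to which this applies.

\begin{corollary}\label{cor:main}
Let $A$ be a totally equimodular $0,\!\pm1$ matrix of full column rank. Suppose that $A$ arises from a $0,\!1$ matrix by multiplying some rows and columns by $-1$, or that $A$ has at most two nonzero entries in each row. Then $\{x:Ax\geq0\}$ has a regular unimodular Hilbert triangulation, and hence the integer Carath\'eodory property. Moreover, $Ah$ has entries in $\{0,1,2\}$ for each element $h$ of its Hilbert basis.
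\end{corollary}

\subsection{Cones generated by totally equimodular matrices}

It is asked at the end of~\cite[Section~4]{CGV} which integer decomposition properties these cones have when the rows are dependent. The closest earlier results concern edge polytopes of graphs. Ohsugi and Hibi proved that the normal ones have a unimodular cover~\cite{OH98}, and found a normal one without a regular unimodular triangulation~\cite{OH99}. There, the lattice is generated by the edges. Here it is $\Z^V$, so that odd cycles provide further Hilbert basis elements with which to triangulate.

\medskip\noindent\textbf{Contributions.}
We show that Theorem~\ref{thm:simplicial} does not extend to this class, and we answer the question for incidence matrices of graphs.

\begin{theorem}\label{thm:graphs}
The cone generated by the edge-vertex incidence matrix of a graph always has a unimodular Hilbert cover, and hence the integer Carath\'eodory property. There is a graph for which this cone has no unimodular Hilbert triangulation.
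\end{theorem}

Two questions are not settled here. We do not know whether the hypothesis on te-interlaces can be removed from Theorem~\ref{thm:main}. Nor do we know whether every pointed cone generated by a totally equimodular matrix has a unimodular Hilbert cover.

\subsection{Outline}

Section~\ref{sec:def} fixes the terminology and states the results that we borrow. Sections~\ref{sec:described} and~\ref{sec:generated} present the intermediate statements for described and generated cones, with sketches of the arguments. The complete proofs are in Sections~\ref{sec:proofs-described} and~\ref{sec:proofs-generated}.

\section{Definitions and notation}\label{sec:def}

\subsection{Sets of vectors and matrices}

We follow the terminology of~\cite{CGV} and regard a matrix as the family of its rows. Zero rows are discarded. We write $a(x)$ for the scalar product of a row $a$ with a vector $x$. For a set $K$ of columns, $B^K$ is the restriction of $B$ to $K$, and $\R^K$ is the space of vectors with support contained in $K$.

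The common absolute value of the nonzero maximal minors of an equimodular matrix $B$ is $\eqdet(B)$, with $\eqdet(\emptyset)=1$. If $B^K$ still has full row rank, then $\eqdet(B^K)=\eqdet(B)$. Deleting columns preserves total equimodularity.

A \emph{te-set} is a linearly independent, totally equimodular set of $0,\!\pm1$ vectors. A \emph{te-lace} is a te-set which is not totally unimodular, although all its proper subsets are. A \emph{te-interlace} is a te-set of size at least two in which every pair is a te-lace. The next statement gathers what we need from~\cite{CGV}; see Theorems~3.4 and~3.5, Lemma~3.6, and the determinant formula in Section~3.2 there.

\begin{theorem}[\cite{CGV}]\label{thm:CGV}
Let $B$ be a te-set.
\begin{enumerate}
\item[(a)] Two vectors of $B$ form a te-lace if and only if they have the same support. Every te-lace $L$ has $\eqdet(L)=2$.
\item[(b)] Two distinct te-laces of $B$ with a common vector both have size two.
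\item[(c)] Group the te-laces of $B$ into the connected components of the hypergraph that they form. The union of each component is a te-lace or a te-interlace, and $\eqdet(B)$ is the product of the values of $\eqdet$ on these unions.
\item[(d)] If $B$ is square, then $(B^{-1})^\top$ is totally equimodular.
\end{enumerate}
\end{theorem}

We use two standard facts about matroids~\cite{Oxley}. First, lying in a common circuit is a transitive relation, whose classes are the connected components. Second, in a matroid represented over $\F_2$, every set of vectors with zero sum is a disjoint union of circuits.

\subsection{Cones, Hilbert bases, and triangulations}

Let $C\subseteq\R^n$ be a pointed rational cone. Its \emph{Hilbert basis} $\cH(C)$ consists of the nonzero integer points of $C$ which are not the sum of two such points. It generates $C\cap\Z^n$, and $\cH(F)=\cH(C)\cap F$ for each face $F$. We write $\lin F$ for the linear span of $F$.

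A cone is \emph{unimodular} if it is generated by a part of a basis of $\Z^n$. A \emph{unimodular Hilbert cover} of $C$ is a family of unimodular cones, generated by subsets of $\cH(C)$, whose union is $C$. It is a \emph{unimodular Hilbert triangulation} if any two of its cones meet in a common face. We always include the faces of these cones in the triangulation. A triangulation is \emph{regular} if its maximal cones are the domains of linearity of a convex function.

Order $\cH(C)$, and let $u_F$ be the first element lying in a nonzero face $F$. Put $\cT(\{0\})=\{\{0\}\}$, and let $\cT(F)$ consist of the cones
\begin{equation}\label{eq:pull}
\cone(u_F)+\sigma,\qquad \sigma\in\cT(F'),\quad F'\text{ a facet of $F$ with }u_F\notin F',
\end{equation}
and of their faces. Then $\cT(C)$ is a regular triangulation of $C$, called the \emph{pulling} or reverse lexicographic triangulation; see~\cite[Chapter~8]{Sturmfels} or~\cite[Section~4.3]{DRS}.

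\section{Hilbert triangulation of described cones}\label{sec:described}

Let $A$ be a totally equimodular $0,\!\pm1$ matrix of full column rank, and let $C=\{x:Ax\geq0\}$. The core of Theorem~\ref{thm:main} is the following case.

\begin{theorem}\label{thm:pulling}
Suppose that $A$ has no te-interlace of size three. Order $\cH(C)$ by nondecreasing value of
\[
\psi(x)=\sum_{a\in A}\Big\lfloor \frac{a(x)}{2}\Big\rfloor,
\]
breaking ties arbitrarily. Then the pulling triangulation of $C$ is unimodular. Moreover, $a(h)\leq2$ for all $a\in A$ and $h\in\cH(C)$.
\end{theorem}

A pulling triangulation is unimodular when each $u_F$ is at lattice distance at most one from every facet of $F$. This is the mechanism behind Stanley's compressed polytopes~\cite{Stanley,HPPS}. Here an extreme ray can be at distance two from a facet, so the order has to be chosen with care.

For a face $F$ of $C$, let $T(F)$ be the set of rows vanishing on $F$. A row $a$ is \emph{doubled} on $F$ if there is a te-lace $L$ with $a\in L\subseteq T(F)\cup\{a\}$. Such a row takes only even values on $\Z^n\cap\lin F$. The key lemma finds a point at which only doubled rows exceed one.

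\begin{lemma}\label{lem:key}
Suppose that $A$ has no te-interlace of size three. Let $u$ be a nonzero integer point of a face $F$ of $C$. Then $F$ contains a nonzero integer point $v$ such that every row $a$ with $a(v)\geq2$ is doubled on $F$ and satisfies $a(v)=2\leq a(u)$.
\end{lemma}

\begin{proof}[Sketch]
We choose $v$ with minimal support $K$ in a suitable face of $F$. Suppose that $a(v)\geq2$. Then $a$ forms a te-lace with some rows that are tight at $v$. Let $S$ consist of all the tight rows occurring in such te-laces. Each linear relation among the rows of $S^K$ also holds among the rows of $S$, for otherwise two te-laces of a te-set would intersect. Consequently, if some row of $S$ did not vanish on $F$, then $v$ could be perturbed inside $\R^K$. This contradicts the minimality of $K$.
\end{proof}

Applying the lemma to $u=u_F$ and comparing values of $\psi$ gives Theorem~\ref{thm:pulling}. Under the hypothesis of Theorem~\ref{thm:main}, the te-interlaces of size three split off as a simplicial factor, to which Theorem~\ref{thm:simplicial} applies.

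\section{Covers and triangulations of generated cones}\label{sec:generated}

Let $G=(V,E)$ be a simple graph, and let $\chi^W\in\Z^V$ be the characteristic vector of $W\subseteq V$. We identify an edge $uv$ with $\chi^{\{u,v\}}$ and put $C(G)=\cone(E)$. Theorem~\ref{thm:graphs} is the combination of the next two results. The first is an analogue, for the lattice $\Z^V$, of the covering theorem of~\cite{OH98}.

\begin{theorem}\label{thm:cover}
The Hilbert basis of $C(G)$ consists of the edges and of the vectors $\chi^{V(Q)}$, where $Q$ is an induced odd cycle. The cone $C(G)$ has a unimodular Hilbert cover.
\end{theorem}

Let $R$ be obtained from $K_4$ by replacing each edge by a path with three edges. Take ten disjoint copies $R_1,\dots,R_{10}$ of $R$. For every two vertices $u,u'$ in different copies, add a new vertex $w_{uu'}$ adjacent to $u$ and $u'$ only. Call the resulting graph $G^\star$.

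\begin{theorem}\label{thm:counter}
The cone $C(G^\star)$ has no unimodular Hilbert triangulation.
\end{theorem}

\begin{proof}[Sketch]
A triangulation selects one decomposition of each integer point, and in particular a perfect matching $M_i$ of each $R_i$. Fix an odd cycle $Q_i$ of $R_i$. Each edge of $Q_i\setminus M_i$ can be bypassed through any other copy. Comparing the copies in pairs shows that, in one copy, $M_i$ is incompatible with leaving a bypass unused, for five suitable bypasses. But using all five produces an odd cycle with chords, which the triangulation cannot select either.
\end{proof}

\section{Proofs of the results of Section~\ref{sec:described}}\label{sec:proofs-described}

In Sections~\ref{sec:parity} to~\ref{sec:pull}, the matrix $A$ has no te-interlace of size three.

\subsection{Te-laces and parity}\label{sec:parity}

The description of te-laces as binary circuits in (ii) below is also used in~\cite[Section~3.1]{GV}.

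\begin{lemma}\label{lem:parity}
Let $B$ be a linearly independent set of rows of $A$.
\begin{enumerate}
\item[(i)] The te-laces of $B$ are pairwise disjoint. If there are $k$ of them, then $\eqdet(B)=2^k$.
\item[(ii)] If $B^K$ is linearly independent over $\Q$, then the te-laces of $B$ are exactly the minimal subsets $X\subseteq B$ for which $X^K$ is linearly dependent over $\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CGV}(a) and (b), two distinct intersecting te-laces would form a te-interlace of size three. Theorem~\ref{thm:CGV}(c) now gives (i). For $X\subseteq B$, the set $X^K$ is independent over $\F_2$ if and only if $\eqdet(X^K)=\eqdet(X)$ is odd. By (i), this means that $X$ contains no te-lace.
\end{proof}

Taking for $K$ the set of all columns shows that the rows of a te-lace sum to an even vector. Hence a row doubled on $F$ is even on $\Z^n\cap\lin F$, as announced.

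\subsection{Proof of Lemma~\ref{lem:key}}

Let $Z$ be the set of rows which are doubled on $F$ and vanish at $u$, and put
\[
F_0=\{x\in C: b(x)=0\text{ for all }b\in T(F)\cup Z\}.
\]
This is a face of $F$ containing $u$. Let $K$ be inclusionwise minimal among the supports of the nonzero points of $F_0$.

\begin{claim}\label{cl:ray}
The cone $F_0\cap\R^K$ is a ray, generated by a $0,\!\pm1$ vector $v$ with support $K$.
\end{claim}

\begin{proof}
This cone is pointed and nonzero. Each of its extreme rays lies in the kernel of $|K|-1$ independent rows of $A^K$. These rows are equimodular, so by Cramer's rule the ray has a $0,\!\pm1$ generator. Its support is $K$ by minimality. The sum of two distinct such generators would be a nonzero point of $F_0$ with smaller support.
\end{proof}

We show that $v$ has the required property. Let $T$ be the set of rows vanishing at $v$. Then $T\supseteq T(F)\cup Z$, and $T^K$ has rank $|K|-1$. Let $N$ be the matroid on $T$ represented by $T^K$ over $\Q$.

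\begin{claim}\label{cl:regular}
No basis of $N$ contains a te-lace. Consequently, $T^K$ represents $N$ over $\F_2$ as well.
\end{claim}

\begin{proof}
Suppose that a basis $B$ contains a te-lace, and let $b,b'$ be two rows of this te-lace. Put $B_0=B\setminus\{b,b'\}$ and $d=\eqdet(B_0)$. By Lemma~\ref{lem:parity}(i),
\[
\eqdet(B_0\cup\{b\})=\eqdet(B_0\cup\{b'\})=d,\qquad \eqdet(B)=2d.
\]
Choose $|K|-3$ columns of $K$ on which $B_0$ is nonsingular. Use the rows of $B_0^K$ to clear these columns in the restrictions of $b$ and $b'$ to $K$. This leaves a $2\times3$ matrix $Y$ of rank two on the other three columns of $K$. Its entries are maximal minors of $B_0\cup\{b\}$ or $B_0\cup\{b'\}$ divided by $\pm d$, so they are $0$ or $\pm1$. Likewise, its $2\times2$ minors are $0$ or $\pm2$.

The restriction $w\in\{\pm1\}^3$ of $v$ to these three columns satisfies $Yw=0$. The $2\times2$ minors of $Y$ are, up to sign, proportional to the entries of $w$, so they all equal $\pm2$. Thus $Y$ has no zero entry. But then both entries of $Yw$ are odd, a contradiction.

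By Lemma~\ref{lem:parity}(ii), every independent set of $N$ therefore remains independent over $\F_2$. The converse holds for any integer vectors.
\end{proof}

Now fix a row $a$ with $a(v)\geq2$. Let $M$ be the matroid on $T\cup\{a\}$ represented by $(T\cup\{a\})^K$ over $\F_2$. Deleting $a$ from $M$ gives $N$.

\begin{claim}\label{cl:laces}
We have $a(v)=2$. There is a circuit of $M$ containing $a$, and every such circuit is a te-lace.
\end{claim}

\begin{proof}
Let $B$ be a basis of $N$. By Claim~\ref{cl:regular}, $\eqdet(B)=1$, so the vector of signed maximal minors of $B^K$ is the restriction of $\pm v$ to $K$. Hence the square matrix $(B\cup\{a\})^K$ has determinant $\pm a(v)$, and $\eqdet(B\cup\{a\})=a(v)\geq2$. Thus $B\cup\{a\}$ contains a te-lace. All its te-laces contain $a$, so by Lemma~\ref{lem:parity} there is exactly one, it is a circuit of $M$, and $a(v)=2$.

Conversely, if $L$ is a circuit of $M$ containing $a$, then $L\setminus\{a\}$ extends to a basis $B$ of $N$. Lemma~\ref{lem:parity}(ii), applied to $B\cup\{a\}$, shows that $L$ is a te-lace.
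\end{proof}

Let $S\cup\{a\}$, with $S\subseteq T$, be the connected component of $M$ containing $a$. Every circuit of $N$ is either contained in $S$ or disjoint from it.

\begin{claim}\label{cl:lift}
If $D\subseteq S$ is a circuit of $N$, then the linear relation among the rows of $D^K$ also holds among the full rows of $D$.
\end{claim}

\begin{proof}
Among the circuits of $M$ which contain $a$ and meet $D$, choose $L$ with $L\setminus D$ inclusionwise minimal. We first check that $D$ is the only circuit of $N$ in $(L\cup D)\setminus\{a\}$. Another such circuit $D'$ would meet $L\setminus D$. The symmetric difference $L\triangle D'$ would then contain a circuit $L''$ through $a$ with $L''\setminus D\subsetneq L\setminus D$. By the choice of $L$, the circuit $L''$ would avoid $D$. Hence $L''\subsetneq L$, which is impossible.

A linear relation among the rows of $(L\cup D)^K$ cannot involve $a$, as one sees by evaluating it at $v$. So it is a multiple of the relation on $D^K$. If this relation failed for the full rows, then $L\cup D$ would be linearly independent. However, $L\triangle D$ contains a circuit $L'$ through $a$, and $L'\neq L$ because $L$ meets $D$. By Claim~\ref{cl:laces}, $L$ and $L'$ would be distinct intersecting te-laces of $L\cup D$, contrary to Lemma~\ref{lem:parity}(i).
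\end{proof}

\begin{claim}\label{cl:Z}
The sets $S$ and $Z$ are disjoint.
\end{claim}

\begin{proof}
A row $z\in Z$ belongs to a te-lace $L_z\subseteq T(F)\cup\{z\}\subseteq T$. The rows of $L_z$ sum to an even vector, so by Claim~\ref{cl:regular}, $L_z$ is a disjoint union of circuits of $N$. Let $D$ be the one containing $z$. The full rows of $D$ are linearly independent, since $D\subseteq L_z$. By Claim~\ref{cl:lift}, $D$ is not contained in $S$, and so it is disjoint from $S$.
\end{proof}

Let $x^\circ$ be a point in the relative interior of $F$. For $b\in T$, define
\[
\beta_b=\begin{cases}b(x^\circ)&\text{if }b\in S,\\ 0&\text{otherwise.}\end{cases}
\]
These numbers satisfy the linear relation of every circuit of $N$. For circuits in $S$ this is Claim~\ref{cl:lift}, and for the others it is trivial. Hence there is $x\in\R^K$ with $b(x)=\beta_b$ for all $b\in T$.

The vector $\beta$ is nonnegative and vanishes on $T(F)$. It vanishes on $Z$ by Claim~\ref{cl:Z}. Since the rows outside $T$ are positive at $v$, we have $v+\varepsilon x\in F_0\cap\R^K$ for small $\varepsilon>0$. By Claim~\ref{cl:ray}, $x$ is a multiple of $v$, and so $\beta=0$. Thus every row of $S$ vanishes at $x^\circ$, that is, $S\subseteq T(F)$.

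By Claim~\ref{cl:laces}, $a$ belongs to a te-lace contained in $S\cup\{a\}$. Therefore $a$ is doubled on $F$. Finally, $a\notin Z$ because $a(v)\neq0$. So $a(u)$ is positive and even, and $a(v)=2\leq a(u)$. \qed

\subsection{Proof of Theorem~\ref{thm:pulling} and Corollary~\ref{cor:main}}\label{sec:pull}

Let $F$ be a nonzero face and $u=u_F$. Take $v$ as in Lemma~\ref{lem:key}, and choose $h\in\cH(F)$ with $v-h\in F$. Then $a(h)\leq a(v)$ for each row $a$. So $a(h)\geq2$ implies that $a$ is doubled on $F$ and that $a(h)=2\leq a(u)$. In particular,
\[
\lfloor a(h)/2\rfloor\leq\lfloor a(u)/2\rfloor\qquad\text{for all }a\in A.
\]
Since $u$ is the first element of $\cH(F)$, we have $\psi(u)\leq\psi(h)$, and all these inequalities are equalities. Hence, if $a(u)\geq2$, then $a$ is doubled on $F$ and $\lfloor a(u)/2\rfloor=1$. As doubled rows take even values, we obtain for every row $a$:
\begin{equation}\label{eq:height}
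a(u_F)\leq1,\qquad\text{or}\qquad a(u_F)=2\text{ and $a$ is even on }\Z^n\cap\lin F.
\end{equation}

Let $F'$ be a facet of $F$ not containing $u_F$, and write $F'=\{x\in F:a(x)=0\}$ for a row $a$. By~\eqref{eq:height}, $a(u_F)$ generates the group $a(\Z^n\cap\lin F)$. Therefore
\[
\Z^n\cap\lin F=\Z u_F\oplus(\Z^n\cap\lin F').
\]
By induction on the dimension, all the cones in~\eqref{eq:pull} are unimodular.

An element of $\cH(C)$ lies in one of these unimodular cones and is indecomposable, so it is one of the generators of that cone. It thus equals some $u_F$, and~\eqref{eq:height} gives the bound $a(h)\leq2$. This proves Theorem~\ref{thm:pulling}.

In a resigned $0,\!1$ matrix, rows with the same support are equal or opposite. Three vectors with a common support of size at most two are linearly dependent. So neither class in Corollary~\ref{cor:main} has a te-interlace of size three, and the corollary follows. \qed

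\subsection{Proof of Theorem~\ref{thm:main}}

Let $I$ be the set of rows which belong to a te-interlace of size three, and let $A'=A\setminus I$. By hypothesis, $I$ is linearly independent and its span meets that of $A'$ only in $0$. Let $B'\subseteq A'$ be a basis of the span of $A'$. Then $B=I\cup B'$ is a square te-set.

No te-lace of $B$ meets both $I$ and $B'$. Indeed, let a te-lace $L\subseteq B$ contain a row $a$ of a te-interlace $\{a,b,c\}\subseteq I$. If $L\neq\{a,b\}$, then by Theorem~\ref{thm:CGV}(a) and (b), $L=\{a,d\}$ where $d\neq b$ has the same support as $a$. Then $\{a,b,d\}$ is a te-interlace, and so $d\in I$. Theorem~\ref{thm:CGV}(c) now yields
\[
\eqdet(B)=\eqdet(I)\eqdet(B').
\]
These three numbers are the indices of $B\Z^n$ in $\Z^B$, of $I\Z^n$ in $\Z^I$, and of $B'\Z^n$ in $\Z^{B'}$. Hence the inclusion $B\Z^n\subseteq I\Z^n\times B'\Z^n$ is an equality. Since $B'x$ determines $A'x$, it follows that
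\begin{equation}\label{eq:product}
A\Z^n=I\Z^n\times A'\Z^n.
\end{equation}

Choose sets of columns $J$ and $J'$ such that $I^J$ and $(B')^{J'}$ are invertible. By equimodularity and Cramer's rule, the columns of $I^J$ generate the lattice $I\Z^n$, and those of $(A')^{J'}$ generate $A'\Z^n$. The map $x\mapsto Ax$ is injective. So by~\eqref{eq:product}, a linear map preserving the integer lattices identifies $C$ with $C_1\times C_2$, where
\[
C_1=\{y:I^Jy\geq0\}\qquad\text{and}\qquad C_2=\{y:(A')^{J'}y\geq0\}.
\]

The cone $C_1$ is generated by the rows of $((I^J)^{-1})^\top$. By Theorem~\ref{thm:CGV}(d) and Theorem~\ref{thm:simplicial}, it has a regular unimodular Hilbert triangulation.

The matrix $(A')^{J'}$ is totally equimodular and has full column rank. It has the same independent sets of rows as $A'$, with the same values of $\eqdet$. Hence it has no te-interlace of size three, and Theorem~\ref{thm:pulling} applies to $C_2$.

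The products of the cones of these two triangulations form a triangulation of $C_1\times C_2$. It is unimodular, it is Hilbert because $\cH(C_1\times C_2)$ is the union of the two Hilbert bases, and it is regular because the two convex functions can be added. \qed

\section{Proofs of the results of Section~\ref{sec:generated}}\label{sec:proofs-generated}

\subsection{Proof of Theorem~\ref{thm:cover}}

For $W\subseteq V$, the points of $C(G)$ supported in $W$ form a face, generated by the edges inside $W$. In particular, each edge is the primitive generator of an extreme ray, and so it belongs to the Hilbert basis.

Let $Q$ be an induced odd cycle. Its edges are linearly independent and generate a face. At an integer point of this face, the coefficients of consecutive edges sum to an integer. Since $Q$ is odd, the coefficients lie all in $\Z$ or all in $\frac12+\Z$. Therefore $\chi^{V(Q)}=\frac12\sum_{e\in Q}e$ belongs to the Hilbert basis.

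Let $x\in C(G)$. Among the bases $B\subseteq E$ of the span of $E$ with $x\in\cone(B)$, choose one in which the total length of the cycles is minimum. Each connected component of $B$ has at most one cycle, and this cycle is odd. Write $x=\sum_{e\in B}\lambda_ee$.

Suppose that a cycle $Q$ of $B$ has a chord $c$. The ends of $c$ are joined in $Q$ by a path $P=(p_1,\dots,p_\ell)$ of odd length $\ell\geq3$, and $c=p_1-p_2+\dots+p_\ell$. Let $f$ be an edge with the smallest coefficient among $p_1,p_3,\dots,p_\ell$. Adding $\lambda_f(c-p_1+p_2-\dots-p_\ell)=0$ to the expression of $x$ shows that $x$ lies in the cone of the basis $(B\setminus\{f\})\cup\{c\}$. In this basis, $Q$ is replaced by the shorter cycle $(Q\setminus P)\cup\{c\}$, a contradiction.

So the cycles $Q_1,\dots,Q_k$ of $B$ are induced. They are the te-laces of $B$, and $\eqdet(B)=2^k$. In each $Q_i$, replace an edge with the smallest coefficient by $\chi^{V(Q_i)}$. Each replacement halves all the maximal minors and keeps $x$ in the cone. The resulting cone is unimodular, contains $x$, and is generated by edges and induced odd cycles. These cones cover $C(G)$, which also shows that there are no other Hilbert basis elements. \qed

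\subsection{Proof of Theorem~\ref{thm:counter}}

A perfect matching of $R$ uses, on each of the six paths, either the middle edge or both outer edges. The paths of the second kind form a perfect matching of $K_4$. This gives the second of the following properties, and the first is immediate.
\begin{itemize}
\item Every cycle of $R$ is induced. The odd cycles have nine edges and pairwise intersect.
\item The graph $R$ has three perfect matchings, which together contain all the edges. The symmetric difference of any two is a cycle with twelve edges. Each perfect matching contains exactly four edges of each odd cycle.
\end{itemize}

Suppose that $\cT$ is a unimodular Hilbert triangulation of $C(G^\star)$. Call a set of Hilbert basis elements a \emph{cell} if it generates a cone of $\cT$. Subsets of cells are cells. Every integer point of $C(G^\star)$ has exactly one expression as a positive integer combination of all the elements of a cell. We call it the \emph{standard} decomposition.

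\subsubsection*{Matchings and bypasses}
The point $\chi^{V(R_i)}$ has an even coordinate sum, and $R_i$ has no two disjoint odd cycles. By Theorem~\ref{thm:cover}, the standard decomposition of this point is therefore a perfect matching $M_i$ of $R_i$. Fix an odd cycle $Q_i$ of $R_i$, and let $E_i=Q_i\setminus M_i$. Then $|E_i|=5$.

For each $e\in E_i$, order the two ends of $e$ once and for all. Choose a perfect matching of $R_i$ containing $e$, and let $D_e$ be its symmetric difference with $M_i$. Put
\[
M_e=D_e\cap M_i\qquad\text{and}\qquad N_e=D_e\setminus(M_i\cup\{e\}).
\]
The two perfect matchings of the cycle $D_e$ are $M_e$ and $N_e\cup\{e\}$. They have the same sum and $M_e$ is a cell, so $N_e\cup\{e\}$ is not a cell.

For $e=uv\in E_i$ and $e'=u'v'\in E_j$ with $i\neq j$, define
\begin{align*}
W(e,e')&=V(D_{e'})\cup\{w_{uu'},w_{vv'}\},\\
\In(e,e')&=N_{e'}\cup\{u'w_{uu'},\,v'w_{vv'}\},\\
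\Out(e,e')&=M_{e'}\cup\{uw_{uu'},\,vw_{vv'}\}.
\end{align*}
The edges of $\In(e,e')$ sum to $\chi^{W(e,e')}$, and those of $\Out(e,e')$ sum to $\chi^{W(e,e')}+e$.

\subsubsection*{Choosing one copy}
Say that $e$ \emph{loses} to $e'$ if $M_e\cup\In(e,e')$ is not a cell. The sets $M_e\cup\In(e,e')$ and $M_{e'}\cup\In(e',e)$ are distinct perfect matchings of the same vertex set $V(D_e)\cup V(D_{e'})\cup\{w_{uu'},w_{vv'}\}$. Thus at least one of $e$ and $e'$ loses to the other.

Say that $i$ \emph{yields} to $j$ if each edge of $E_i$ loses to some edge of $E_j$. If $i$ does not yield to $j$, then some $e\in E_i$ loses to no edge of $E_j$. In that case every edge of $E_j$ loses to $e$, and $j$ yields to $i$. There are $45$ pairs and $10$ indices, so some index $i$ yields to at least five others.

Fix this $i$. For each $e\in E_i$, we can choose an edge $e'$ to which $e$ loses, so that the five edges $e'$ lie in five different copies. Abbreviate $W(e,e')$, $\In(e,e')$, and $\Out(e,e')$ to $W_e$, $\In_e$, and $\Out_e$. The sets $W_e$ are pairwise disjoint, and no edge joins two of them. Let $U=V(R_i)\cup\bigcup_{e\in E_i}W_e$.

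\begin{claim}\label{cl:inout}
Consider the standard decomposition of an integer point of $C(G^\star)$ which is supported in $U$ and equals one on every $W_e$. For each $e\in E_i$, the elements of this decomposition whose support meets $W_e$ are exactly those of $\In_e$, or exactly those of $\Out_e$.
\end{claim}

\begin{proof}
Let $e=uv$ and $e'=u'v'$. The only edges from $W_e$ to the rest of $U$ are $uw_{uu'}$ and $vw_{vv'}$. The graph induced by $W_e\cup\{u,v\}$ is bipartite, since it consists of the even cycle $D_{e'}$ and a cycle of length six sharing the edge $e'$. An odd cycle in $U$ which meets $W_e$ must therefore leave $W_e\cup\{u,v\}$. It passes through $u$ and $v$, and has $e$ as a chord. By Theorem~\ref{thm:cover}, the decomposition thus covers $W_e$ by edges, each vertex exactly once.

As $D_{e'}$ has an even number of vertices, the vertices $w_{uu'}$ and $w_{vv'}$ are matched either to $u'$ and $v'$, or to $u$ and $v$. In the first case, the rest of $D_{e'}$ is covered by $N_{e'}$. In the second, $D_{e'}$ is covered by one of its two perfect matchings. This must be $M_{e'}$, because the other one is not a cell.
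\end{proof}

\begin{claim}\label{cl:noncell}
The set $(Q_i\cap M_i)\cup\bigcup_{e\in E_i}\Out_e$ is not a cell.
\end{claim}

\begin{proof}
The point $\chi^{V(Q_i)}+\sum_{e\in E_i}\chi^{W_e}$ lies in $C(G^\star)$ and has an odd coordinate sum. Its standard decomposition therefore uses an induced odd cycle. By Claim~\ref{cl:inout}, this cycle lies in $V(Q_i)$, so it is $Q_i$. It uses up the ends of all the edges of $E_i$, so each $W_e$ is covered by $\In_e$. Hence $\{\chi^{V(Q_i)}\}\cup\bigcup_e\In_e$ is a cell. Now
\[
2\chi^{V(Q_i)}+\sum_{e\in E_i}\sum_{f\in\In_e}f=\sum_{f\in Q_i\cap M_i}f+\sum_{e\in E_i}\sum_{f\in\Out_e}f.
\]
The left-hand side is the standard decomposition of this point, so the right-hand side is not supported on a cell.
\end{proof}

\subsubsection*{Conclusion}
For a positive integer $t$, consider the integer point
\[
b_t=t\,\chi^{V(R_i)}+\sum_{e\in E_i}\chi^{W_e}\in C(G^\star).
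\]
As $t$ grows, $b_t/t$ tends to $\chi^{V(R_i)}$. Since $\cT$ consists of finitely many closed cones, for large $t$ every cone of $\cT$ containing $b_t$ also contains $\chi^{V(R_i)}$. This point lies in the relative interior of $\cone(M_i)\in\cT$, so every such cone has $\cone(M_i)$ as a face. Hence the cell $X$ of the standard decomposition of $b_t$ contains $M_i$.

For $e\in E_i$, the cell $X$ cannot contain $\In_e$, since it contains $M_e$ and $e$ loses to $e'$. By Claim~\ref{cl:inout}, $X$ contains $\Out_e$ for all $e\in E_i$. It also contains $Q_i\cap M_i$. This contradicts Claim~\ref{cl:noncell}, and the theorem is proved. \qed

\end{document}
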